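\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rp}[1]{\mathbb{RP}^{#1}}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Locally flat nonorientable surfaces in $L(2k,q)\times I$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the genera and normal Euler numbers of all locally flat surfaces that carry the nonzero mod $2$ homology class of $L(2k,q)\times I$. The answer agrees with the one found by Levine, Ruberman and Strle for smooth surfaces. In particular, the minimal genus is already attained inside the lens space. The main tool is a twisted double cover, reminiscent of Chen's twisted orientations in $\rp{3}$, together with a parity argument for its nonabelian deformations.
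\end{abstract}
\maketitle

\section{Introduction}

Bredon and Wood \cite{BW} determined which closed nonorientable surfaces embed in a lens space. The \emph{genus} of such a surface $F$, assumed connected, is $h=2-\chi(F)$. The least genus $N(2k,q)$ of a surface carrying the nonzero class in $H_2(L(2k,q);\F_2)$ depends only on $\pm q$ modulo $2k$, and it is given by
\begin{equation}\label{eq:BW}
N(2,1)=1,\qquad N(2k,q)=N(2k-2q,q)+1\quad\text{for }0<q<k.
\end{equation}

Levine, Ruberman and Strle \cite{LRS} asked whether one can do better in $L(2k,q)\times I$. Call a surface there \emph{essential} if it is nonzero in mod $2$ homology. Using Heegaard Floer correction terms, they showed that a smooth essential surface has genus at least $N(2k,q)$, and they found all the possible normal Euler numbers. For locally flat surfaces they used $\rho$-invariants. These estimates give the smooth answer in small genus, and as far as we know the general case has remained open. One cannot take the answer for granted, since smooth and locally flat nonorientable genera differ for knots in $S^3$; see \cite{GL,FG,Lee}. Here we settle the locally flat case.

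\begin{theorem}\label{thm:main}
Let $N=N(2k,q)$, let $F$ be the closed nonorientable surface of genus $h$, and let $e\in\Z$. The following are equivalent.
\begin{enumerate}
\item $F$ has an essential locally flat embedding in $L(2k,q)\times I$ with normal Euler number $e$.
\item $F$ has an essential smooth embedding in $L(2k,q)\times I$ with normal Euler number $e$.
\item $h\geq N$, $\ |e|\leq 2(h-N)$ and $e\equiv 2(h-N)\pmod 4$.
\end{enumerate}
\end{theorem}

The equivalence of (2) and (3) is in \cite{LRS}. What is new is that (1) implies (3). Our argument also reproves the smooth statement without Floer homology.

Our main construction resembles an idea from Chen's work \cite{Chen} on Bar-Natan homology in $\rp{3}=L(2,1)$. To bound the genus of surfaces in $\rp{3}\times I$ that need not be orientable, he orients their preimages in $S^3\times I$, lets the deck transformation reverse the orientation, and works in characteristic $2$. For an arbitrary surface in $L(2k,q)\times I$, the mod $2$ reduction of such a twisted orientation still makes sense. It is a double cover of $S^3\times I$, branched along the preimage of $F$. If $F$ is essential, the deck transformation preserves the two sheets at one end and exchanges them at the other. This exchange of sheets drives each step of the proof. It leads to the following inequality. For $j\in\Z$, put
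\begin{equation}\label{eq:delta}
\Delta_j=\frac1k\sum_{z^k=-1}\frac{(1+z)(1+z^q)}{(1-z)(1-z^q)}\,z^j.
\end{equation}
This is a difference of two $\rho$-invariants of $L(2k,q)$, and $\Delta_{j+k}=-\Delta_j$.

\begin{theorem}\label{thm:sig}
Let $F\subset L(2k,q)\times I$ be an essential locally flat surface of genus $h$ and normal Euler number $e$. If $j$ is not divisible by $k$, then
\[
|\Delta_j|+\frac{|e|}{2}\leq h-2\qquad\text{and}\qquad \Delta_j-\frac e2\equiv h\pmod 2.
\]
\end{theorem}

The classical method of branched covers, as in \cite{Massey,Gilmer,LRS}, gives this inequality with $h$ on the right. That is not enough: we will see that the relevant value of $\Delta_j$ is $N-2$. For example, $\Delta_j=2j-k$ for $L(2k,1)$ and $0<j<k$, while $N(2k,1)=k$.

The main work is to gain the last $2$. If the inequality failed, a certain intersection form would be definite. This would force a diagonal $U(2)$-representation to deform into an arc of irreducible ones, and the twisting leaves that arc nowhere to end. Counting ends of a space of flat connections is an idea of Fintushel and Stern \cite{FS}, whose argument needs a smooth structure. We use a theorem of Sullivan \cite{Sullivan} on real algebraic sets instead.

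Theorem \ref{thm:main} also applies to torus knots. Let $K_{2k,q}$ be the simple closed curve on $\partial(S^1\times D^2)\times\{\frac12\}$ that runs $2k$ times along $S^1$ and $q$ times around the meridian. It is a knot in the boundary of $S^1\times D^2\times I\cong S^1\times B^3$. Locally flat M\"obius bands bounded by such knots were studied by Feller and Golla \cite{FG}, in connection with inscribed rectangles.

\begin{corollary}\label{cor:torus}
Every connected locally flat surface in $S^1\times B^3$ with boundary $K_{2k,q}$ has first Betti number at least $N(2k,q)$. In particular, for $k\geq2$ the knot $K_{2k,1}$ bounds no locally flat M\"obius band in $S^1\times B^3$.
\end{corollary}

\textbf{Organization of the paper.} Section \ref{sec:cover} constructs the twisted double cover and computes the signatures and dimensions of its eigenspaces. Section \ref{sec:deform} rules out the definite case and proves Theorem \ref{thm:sig}. Section \ref{sec:genus} evaluates $\Delta_j$ and proves Theorem \ref{thm:main} and Corollary \ref{cor:torus}. Section \ref{sec:further} lists some questions that remain open.

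\section{The twisted double cover}\label{sec:cover}

Fix $p=2k$, a positive integer $q$ prime to $p$, and $\zeta=e^{2\pi i/p}$. Let $T(z_1,z_2)=(\zeta z_1,\zeta^qz_2)$ act on $S^3$, and put
\[
L=S^3/\langle T\rangle,\qquad W=L\times[0,1],\qquad L_t=L\times\{t\}.
\]
Let $F$ be a closed, connected, essential, locally flat surface in the interior of $W$. It is nonorientable because $H_2(W;\Z)=0$. It has a normal vector bundle \cite[\S9.3]{FQ}. We write $h$ for its genus, $e$ for its normal Euler number, $E$ for its exterior, and $\mu$ for a meridian.

Take the base point in $L_1$. For $t=0,1$, let $c_t\in\pi_1(E)$ be the generator of $\pi_1(L_t)$ that maps to $T\in\pi_1(W)$; for $c_0$ we choose any connecting path. Since $H_*(W,L_1)=0$ for all local coefficients on $W$, we have
\begin{equation}\label{eq:triple}
H_1(E,L_1)\cong H_2(W,E)
\end{equation}
for all such coefficients.

\begin{lemma}\label{lem:sign}
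There is exactly one nontrivial character $\varepsilon\colon\pi_1(E)\to U(1)$ with $\varepsilon(c_1)=1$. It takes values in $\{\pm1\}$, and $\varepsilon(\mu)=\varepsilon(c_0)=-1$.
\end{lemma}

\begin{proof}
The normal bundle of $F$ is nonorientable. By \eqref{eq:triple} and the Thom isomorphism, $H_1(E,L_1;\Z)\cong\Z/2$, generated by $\mu$. It remains to compute $\varepsilon(c_0)$. In the exact sequence
\[
H_2(W,\partial W;\F_2)\to H_2(W,E;\F_2)\to H_1(E,\partial W;\F_2),
\]
the first map is the intersection number with $F$. It is onto because $F$ is essential. So $\mu$ is a linear combination of $c_0$ and $c_1$ in $H_1(E;\F_2)$, which forces $\varepsilon(c_0)=-1$.
\end{proof}

Let $\Gamma=\langle T\rangle\times\langle\iota\rangle\cong\Z/p\times\Z/2$. The map to $\pi_1(W)$ and the character $\varepsilon$ combine to a surjection $\pi_1(E)\to\Gamma$ with
\[
c_1\mapsto T,\qquad \mu\mapsto\iota,\qquad c_0\mapsto T\iota.
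\]
Let $\widetilde E$ be the corresponding cover, and let $\widetilde F\subset S^3\times I$ be the preimage of $F$. The boundary of $\widetilde E$ consists of a circle bundle over $\widetilde F$, two $3$-spheres over $L_1$, and two $3$-spheres over $L_0$.

\begin{definition}\label{def:cover}
The \textbf{twisted double cover} of $F$ is the closed connected $4$-manifold $X$ obtained from $\widetilde E$ by filling in the associated disk bundle over $\widetilde F$ and four $4$-balls. The action of $\Gamma$ is extended linearly over the disks and the balls.
\end{definition}

Thus $X$ is the double cover of $X/\iota=S^4$ branched along $\widetilde F$, and $T$ acts on $S^4$ by the suspension of its action on $S^3$. The two points over the north pole, on the side of $L_1$, have stabilizer $\langle T\rangle$. The two points over the south pole have stabilizer $\langle T\iota\rangle$. We orient $S^4$, and hence $W$ and $X$, so that $T$ has rotation numbers $(1,q)$ at the north pole. Our results are symmetric in $e$, so this choice is harmless.

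\begin{remark}
Suppose $k=1$ and $F$ has a twisted orientation in the sense of \cite{Chen}, that is, an orientation of $\widetilde F$ reversed by $T$. Then linking with $\widetilde F$ is an integer-valued homomorphism on $\pi_1(S^4\setminus\widetilde F)$, and $T$ changes its sign. The cover $X$ records its parity. The parity is defined even when $\widetilde F$ is nonorientable.
\end{remark}

Let $\beta_j$ be the character of $\Gamma$ with $\beta_j(T)=\zeta^j$ and $\beta_j(\iota)=-1$. Let $V_j^i\subset H^i(X;\C)$ be the $\beta_j$-eigenspace. The hermitian intersection form is nondegenerate on $V_j^2$, and we write $\sigma_j$ for its signature. Complex conjugation exchanges $V^i_j$ and $V^i_{-j}$ and preserves signatures, so we need not distinguish between $\beta_j$ and its inverse when comparing eigenspaces with local coefficients. Since $X/\Gamma$ is the suspension of $L$,
\begin{equation}\label{eq:invariant}
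H^1(X;\R)^\Gamma=H^2(X;\R)^\Gamma=0.
\end{equation}

\begin{proposition}\label{prop:signature}
For every $j$ we have $\sigma_j=\Delta_j-e/2$.
\end{proposition}

\begin{proof}
We use the $G$-signature theorem \cite{AS,Gordon}. For $\gamma\neq1$, an isolated fixed point with rotation angles $\theta_1,\theta_2$ contributes $-\cot(\theta_1/2)\cot(\theta_2/2)$ to $\Sign(\gamma,X)$. A surface fixed by an involution contributes its normal Euler number.

The theorem applies to our topological action, because the action is free on $\widetilde E$ and smooth on the rest of $X$. Indeed, a multiple of $\partial\widetilde E$ bounds a smooth free $\Gamma$-manifold. Novikov additivity then reduces the statement to the smooth case and to the vanishing of $\Sign(\gamma)$ for free actions on closed topological manifolds \cite[\S14B]{Wall}.

The fixed set of $\iota$ is $\widetilde F$, so $\Sign(\iota,X)=pe/2$. For $0<s<p$ put
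\[
\delta_s=-\cot\frac{\pi s}{p}\cot\frac{\pi qs}{p}=\frac{(1+\zeta^s)(1+\zeta^{qs})}{(1-\zeta^s)(1-\zeta^{qs})}.
\]
The element $T^s\iota^a$, with $a\in\{0,1\}$, can only fix points over the poles. It fixes the two northern points when $a=0$, and each contributes $\delta_s$. It fixes the two southern points when $a\equiv s\pmod2$, and each contributes $-\delta_s$. Hence
\[
\Sign(T^s\iota^a,X)=\begin{cases}(-1)^a\,2\delta_s&\text{if $s$ is odd},\\0&\text{if $s$ is even}.\end{cases}
\]
By \eqref{eq:invariant} we have $\sum_\gamma\Sign(\gamma,X)=0$, so $\Sign(1,X)=-pe/2$. Therefore
\[
\sigma_j=\frac1{2p}\sum_{\gamma\in\Gamma}\overline{\beta_j(\gamma)}\Sign(\gamma,X)=-\frac e2+\frac2p\sum_{s\text{ odd}}\delta_s\zeta^{-js}.
\]
Since $\delta_{p-s}=\delta_s$, the last term is $\Delta_j$.
\end{proof}

To bound dimensions we pass to characteristic $2$, where the twisting disappears. Reduction modulo a prime is used in the same way in \cite{CG,Gilmer}.

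\begin{lemma}\label{lem:mod2}
We have $\dim V_j^1\leq1$ for every $j$, and $V_0^1=0$.
\end{lemma}

\begin{proof}
Regard $\beta=\beta_j$ as a character of $\pi_1(E)$. Let $\mathcal O$ be the localization of $\Z[\zeta]$ at a prime above $2$, with residue field $\kappa$. In $\kappa$ the sign $\varepsilon$ is trivial, so the reduction $\bar\beta$ extends over $W$. By \eqref{eq:triple} and the Thom isomorphism in characteristic $2$,
\[
H_1(E,L_1;\kappa_{\bar\beta})\cong H_0(F;\kappa_{\bar\beta}).
\]
The right side has dimension at most $1$. The universal coefficient theorem over $\mathcal O$ gives $\dim H_1(E,L_1;\C_\beta)\leq1$.

Now $H_1(L_1;\C_\beta)=0$ because $\pi_1(L_1)$ is finite, and $H_0(E;\C_\beta)=0$ because $\beta(\mu)\neq1$. So there is an exact sequence
\[
0\to H_1(E;\C_\beta)\to H_1(E,L_1;\C_\beta)\to H_0(L_1;\C_\beta)\to0.
\]
Thus $H_1(E;\C_\beta)$ has dimension at most $1$, and it vanishes for $j=0$. Finally, $\pi_1(\widetilde E)\to\pi_1(X)$ is onto, so $\dim V_j^1\leq\dim H_1(E;\C_\beta)$.
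\end{proof}

\begin{proposition}\label{prop:dim}
If $k\nmid j$, then $\dim V_j^2=h-2+2\dim V_j^1$. Also, $\dim V_0^2=h-1$.
\end{proposition}

\begin{proof}
We compute the Euler characteristic of the $\beta_j$-eigenspace from the pieces in Definition \ref{def:cover}. The action on $\widetilde E$ is free, so $\widetilde E$ contributes $\chi(E)=h-2$, and $\partial\widetilde E$ contributes $0$. The disk bundle contributes $0$, since it retracts to the fixed set of $\iota$. The two balls over a pole contribute $1$ if $\beta_j$ is trivial on their stabilizer, and $0$ otherwise. The first case occurs at the north pole exactly when $\zeta^j=1$, and at the south pole exactly when $\zeta^j=-1$.

So the Euler characteristic is $h-2$ if $k\nmid j$, and $h-1$ if $j=0$. Moreover $V_j^0=V_j^4=0$, and $\dim V_j^3=\dim V_j^1$ by duality. Together with $V^1_0=0$, this proves both formulas.
\end{proof}

\section{Deformations of the twisted character}\label{sec:deform}

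So far we know that $|\sigma_j|\leq h$ for $k\nmid j$, and that $|\sigma_j|\leq h-2$ if $V_j^1=0$. This section deals with the remaining case.

\begin{proposition}\label{prop:indefinite}
If $k\nmid j$ and $\dim V_j^1=1$, then the intersection form on $V_j^2$ is indefinite.
\end{proposition}

Fix such a $j$, and write $\beta=\beta_j$ and $V^i=V^i_j$. Let $\Gamma$ act freely on $S^7\times S^7$, with $T$ multiplying the first factor by $\zeta$ and $\iota$ multiplying the second by $-1$. Put
\[
Z=(X\times S^7\times S^7)/\Gamma,\qquad G=\pi_1(Z).
\]
The group $G$ is finitely presented. The surjection $\pi_1(\widetilde E)\to\pi_1(X)$ induces a surjection $\pi_1(E)\to G$, compatible with the maps to $\Gamma$. We keep the notation $c_0,c_1,\beta,\varepsilon$ in $G$.

Consider the representation $\rho_0=\diag(\beta,1)\colon G\to U(2)$. Under its adjoint action, $\g=\mathfrak{su}(2)$ splits as $\R\oplus\C_\beta$. By transfer and \eqref{eq:invariant}, pulling back along $X\to Z$ gives
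\begin{equation}\label{eq:borel}
H^i(Z;\g)\cong\big(H^i(X;\R)\otimes\g\big)^\Gamma\cong V^i\qquad(i=1,2).
\end{equation}
Let $\langle\,,\rangle$ be an invariant inner product on $\g$. Under \eqref{eq:borel}, the quadratic form on $H^2(Z;\g)$ that evaluates $\langle\omega\cup\omega\rangle$ on $[X]$ is a positive multiple of the hermitian intersection form.

\begin{definition}
Let $R$ be the set of representations $\rho\colon G\to U(2)$ with
\[
\det\rho=\beta,\qquad\rho(c_1)=\rho_0(c_1),\qquad\tr\rho(c_0)=\tr\rho_0(c_0).
\]
The circle acts on $R$ by conjugation with the matrices $\diag(u,1)$.
\end{definition}

Recording the images of a finite set of generators presents $R$ as a compact real algebraic subset of a vector space of tuples of matrices. The circle acts orthogonally on this vector space. Its invariant polynomials identify $P=R/S^1$ with a compact semialgebraic set, so $P$ is a compact polyhedron. We refer to \cite{BCR} for the basic facts of real algebraic geometry used here.

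The next lemma is where we need the sheets to be exchanged at one end.

\begin{lemma}\label{lem:unique}
The only diagonal representation in $R$ is $\rho_0$.
\end{lemma}

\begin{proof}
A diagonal element of $R$ has the form $\diag(\beta\psi^{-1},\psi)$ with $\psi(c_1)=1$. By Lemma \ref{lem:sign}, $\psi$ is $1$ or $\varepsilon$. Since $\beta(c_0)=-\zeta^j$ and $\varepsilon(c_0)=-1$, the two traces at $c_0$ are $1-\zeta^j$ and $\zeta^j-1$. They differ because $\zeta^j\neq1$.
\end{proof}

\begin{lemma}\label{lem:even}
At every point of $P$ other than $[\rho_0]$, the link has even Euler characteristic.
\end{lemma}

\begin{proof}
If $\rho\neq\rho_0$, then by Lemma \ref{lem:unique} the image of some generator has a nonzero upper right entry $y$. The circle acts on $y$ by scalar multiplication. So the open set $\{y\neq0\}\subset P$ is homeomorphic to the subset of $R$ where $y$ is real and positive. This is an open subset of the real algebraic set $R\cap\{\operatorname{Im}y=0\}$. Sullivan's theorem \cite{Sullivan} says that the link of every point of a real algebraic set has even Euler characteristic. This number is determined by local homology, so it is preserved by homeomorphisms.
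\end{proof}

\begin{lemma}\label{lem:local}
Either $\rho_0$ is isolated in $R$, or $[\rho_0]$ has a neighborhood in $P$ homeomorphic to $[0,1)$, with $[\rho_0]$ corresponding to $0$.
\end{lemma}

\begin{proof}
Linearize at $\rho_0$ all the defining equations of $R$ except the trace condition. The solution space $\mathcal T$ consists of the cocycles $G\to\g$ that vanish on $c_1$. The $\R$-component of such a cocycle is zero, because $H^1(G;\R)=0$. Since $\beta(c_1)\neq1$, each class in $H^1(G;\C_\beta)$ has exactly one representative that vanishes on $c_1$. By \eqref{eq:borel}, $\mathcal T\cong V^1\cong\C$, and the circle acts on it by rotations of weight one.

By the implicit function theorem, $R$ lies near $\rho_0$ in a submanifold with tangent space $\mathcal T$. So the orthogonal projection of $\rho-\rho_0$ to $\mathcal T$ is injective for $\rho$ in a small invariant compact semialgebraic neighborhood of $\rho_0$ in $R$. The projection is equivariant. Its norm therefore identifies a neighborhood of $[\rho_0]$ in $P$ with a compact semialgebraic subset of $[0,\infty)$. Near $0$, such a set is a point or an interval.
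\end{proof}

To exclude the first alternative we use the deformation theory of flat connections \cite{GM}. The point is that every obstruction class has square zero. The analogous fact for sheaves on Calabi--Yau fourfolds is the isotropy used in \cite{OT}.

\begin{lemma}\label{lem:arc}
If the intersection form on $V^2$ is definite, then $\rho_0$ is not isolated in $R$.
\end{lemma}

\begin{proof}
The compact manifold $Z$ has the homotopy type of a finite complex \cite{West}, and hence of a smooth manifold. We replace $Z$ by such a manifold, and use differential forms with values in the flat bundle $\g$. Choose a closed $1$-form $A_1$ representing a nonzero class in $H^1(Z;\g)$.

Suppose that for some $n\geq2$ we have $A=tA_1+\dots+t^{n-1}A_{n-1}$ with
\[
\Omega:=dA+\tfrac12[A\wedge A]=t^n\omega+O(t^{n+1}).
\]
For $n=2$ this holds because $A_1$ is closed. The Bianchi identity $d\Omega+[A\wedge\Omega]=0$ shows that $d\omega=0$. The coefficient of $t^{2n}$ in the Chern--Simons identity
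\[
\langle\Omega\wedge\Omega\rangle=d\Big(\langle A\wedge dA\rangle+\tfrac13\langle A\wedge[A\wedge A]\rangle\Big)
\]
shows that $\langle\omega\wedge\omega\rangle$ is exact. So $[\omega]\in H^2(Z;\g)\cong V^2$ has square zero. As the form is definite, $[\omega]=0$. We may thus choose $A_n$ with $dA_n=-\omega$, and continue the induction.

For each $n\geq 2$, the holonomy of $d+A$ is a deformation $\rho_t$ of $\rho_0$ over $\R[t]/(t^n)$, with determinant $\beta$. Its first order term represents $\pm[A_1]\neq0$. The elements $c_0$ and $c_1$ have finite order, and $H^1(C;\g)=0$ for every finite group $C$. Working one power of $t$ at a time, we see that $\rho_t(c_i)$ is conjugate to $\rho_0(c_i)$ by an element congruent to $1$ modulo $t$. Hence the trace of $\rho_t(c_0)$ is constant. After conjugating $\rho_t$, we may also assume that $\rho_t(c_1)$ is constant. This changes the first order term only by a coboundary.

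Let $f_1,\dots,f_r$ be the polynomials defining $R$. We have found, for every $n$, a polynomial curve $x(t)$ with $x(0)=\rho_0$, $x'(0)\neq0$ and $f_i(x(t))=O(t^n)$ for all $i$. If $\rho_0$ were isolated in $R$, the \L{}ojasiewicz inequality would give $c,\nu>0$ with
\[
\sum_i|f_i(x)|\geq c\,|x-\rho_0|^\nu
\]
for all $x$ near $\rho_0$. Taking $n>\nu$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:indefinite}]
Suppose the form is definite. By Lemmas \ref{lem:local} and \ref{lem:arc}, the link of $[\rho_0]$ in $P$ is a single point. By Lemma \ref{lem:even}, $[\rho_0]$ is then the only point of $P$ whose link has odd Euler characteristic.

Triangulate $P$ with $[\rho_0]$ as a vertex. Let $m(\sigma)$ be the number of simplices that properly contain a simplex $\sigma$. At an interior point of $\sigma$, the Euler characteristic of the link is
\[
1-\sum_{\tau\supseteq\sigma}(-1)^{\dim\tau}\equiv m(\sigma)\pmod2.
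\]
So $\sum_\sigma m(\sigma)$ is odd. On the other hand, counting proper nonempty faces gives
\[
\sum_\sigma m(\sigma)=\sum_\tau\big(2^{\dim\tau+1}-2\big),
\]
which is even. This is a contradiction.
\end{proof}

\begin{example}
The argument must fail for an inessential surface, and one can see where. Let $F$ be a standard $\rp{2}$ in a small ball. Then $G=\Z/p*\Z/2$, and for $\zeta^j\neq1$ the spaces $V_j^1$ and $V_j^2$ are both one-dimensional. A point of $R$ is determined by the reflection $\rho(\mu)$, so $R$ is a $2$-sphere and $P$ is an arc. Here $\varepsilon(c_0)=1$, and the arc ends at the second diagonal representation $\diag(\beta\varepsilon,\varepsilon)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:sig}]
Let $k\nmid j$. We use Lemma \ref{lem:mod2} and Proposition \ref{prop:dim}. If $V_j^1=0$, then $\dim V_j^2=h-2$. Otherwise $\dim V_j^2=h$, and the form is indefinite by Proposition \ref{prop:indefinite}. In both cases
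\[
|\sigma_j|\leq h-2\qquad\text{and}\qquad\sigma_j\equiv h\pmod2.
\]
The same holds for $j+k$. By Proposition \ref{prop:signature}, the two signatures are $\pm\Delta_j-e/2$. The larger of their absolute values is $|\Delta_j|+|e|/2$.
\end{proof}

\section{The genus bound}\label{sec:genus}

It remains to compare $\Delta_j$ with $N=N(2k,q)$. Define functions on $\Z/p$ by
\[
w(i)=(-1)^{\lfloor i/k\rfloor},\qquad g(i)=\frac2k\sum_{z^k=-1}\frac{z^{i+1}}{(z-1)(z^q-1)}.
\]
Both are real, and both change sign under $i\mapsto i+k$. We have
\[
w(i)=\frac2k\sum_{z^k=-1}\frac{z^{i+1}}{z-1},
\]
because the two sides change sign under $i\mapsto i+k$ and have the same successive differences. Consequently
\begin{gather}
g(i+q)-g(i)=w(i),\label{eq:step}\\
\Delta_j=\tfrac12\big(g(j-1)+g(j)+g(j+q-1)+g(j+q)\big).\label{eq:four}
\end{gather}

Up to conventions, $g$ is the difference of correction terms used in \cite{LRS}. Its maximum is known from \cite{NW} and from Gessel's appendix to \cite{LRS}. We include a short proof.

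\begin{lemma}\label{lem:max}
The maximum of $g$ is $N/2$.
\end{lemma}

\begin{proof}
The values of $g$ are the positions $g(tq)$, $t\in\Z$, of a periodic walk with steps $w(tq)=(-1)^{\lfloor tq/k\rfloor}$. Put
\[
M(k,q)=\max g-\min g=2\max g.
\]
This is the largest absolute value of a sum of consecutive steps. It depends only on $q$ modulo $2k$. It is unchanged when $q$ is replaced by $-q$, which reverses the order of the steps. Clearly $M(1,1)=1$.

For $q>0$, the number of $t$ with $\lfloor tq/k\rfloor=n$ is
\[
r_n=\left\lceil\frac{(n+1)k}{q}\right\rceil-\left\lceil\frac{nk}{q}\right\rceil\geq0.
\]
The walk goes up by $r_n$ for even $n$ and down by $r_n$ for odd $n$. Its minimum occurs at the start of an upward run, and its maximum at the end of one. By periodicity,
\[
M(k,q)=\max_{\substack{a\leq b\\ a,b\text{ even}}}\,(r_a-r_{a+1}+\dots+r_b).
\]
If $0<q<k$, replacing $k$ by $k-q$ lowers every $r_n$ by $1$. It therefore lowers each of these sums by $1$, and $M(k,q)=M(k-q,q)+1$. Comparing with \eqref{eq:BW} gives $M(k,q)=N(2k,q)$.
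\end{proof}

\begin{proposition}\label{prop:value}
If $k\geq2$, there is an integer $j$, not divisible by $k$, with $\Delta_j=N-2$.
\end{proposition}

\begin{proof}
Put $D(i)=g(i)-g(i-1)$. By \eqref{eq:step},
\[
D(i+q)-D(i)=w(i)-w(i-1).
\]
This equals $2$ at $i=0$, equals $-2$ at $i=k$, and vanishes elsewhere on $\Z/p$. As $q$ generates $\Z/p$, the function $D$ takes exactly two values, and they differ by $2$. Since $D(i+k)=-D(i)$, these values are $\pm1$.

Choose $i$ with $g(i)=N/2$. By maximality, $g(i\pm1)=N/2-1$ and $w(i)=-1$. Since $k\geq2$, we can choose $j\in\{i,i+1\}$ not divisible by $k$. Then $w(j-1)=w(j)$, and this common value is $w(i)=-1$. Equations \eqref{eq:step} and \eqref{eq:four} give
\[
\Delta_j=g(j-1)+g(j)-1=N-2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (2) implies (1).

Assume (1). If $k\geq2$, apply Theorem \ref{thm:sig} to the integer $j$ of Proposition \ref{prop:value}. This gives $N-2+|e|/2\leq h-2$ and $e/2\equiv h-N\pmod2$, which is (3). If $k=1$, then $N=1$ and $\Delta_0=0$. By Propositions \ref{prop:signature} and \ref{prop:dim}, $-e/2$ is the signature of a nondegenerate form of rank $h-1$. This gives (3) again.

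Assume (3). Write $h-N=a+b$ and $e=2(a-b)$ with integers $a,b\geq0$. Place the Bredon--Wood surface of genus $N$ in $L\times\{\frac12\}$. The $I$-direction is a nowhere zero normal field, so its normal Euler number is $0$. Take the connected sum with $a$ standard copies of $\rp{2}\subset S^4$ of Euler number $2$, and with $b$ of Euler number $-2$. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
Glue a solid torus $U$ to $S^1\times D^2$ so that $K_{2k,q}$ bounds a meridian disk of $U$. The result is $L(2k,q)$, up to orientation. Cap off the given surface with this disk in $U\times\{\frac12\}$. We obtain a closed locally flat surface in $L(2k,q)\times I$. It meets the product of the core of $U$ with $I$ transversely in one point, so it is essential. Its genus is the first Betti number of the given surface, and Theorem \ref{thm:main} applies. For the last statement, note that $N(2k,1)=k$.
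\end{proof}

\section{Further directions}\label{sec:further}

We close with three questions that the arguments above do not settle.

\begin{itemize}
\item The smooth theorem of \cite{LRS} holds in every homology cobordism from $L(2k,q)$ to itself. Our proof uses the product structure to bound $\dim V_j^1$ by $1$ in Lemma \ref{lem:mod2}. For larger $V_j^1$, the link of $[\rho_0]$ need not be a point, and a finer count would be needed. Does Theorem \ref{thm:main} hold in every topological homology cobordism?

\item The twisted double cover can be defined for a surface in $Y\times I$, for any closed oriented $3$-manifold $Y$ and any finite cover of $Y$. For which $Y$ do its signatures detect the minimal genus of a mod $2$ homology class? Connected sums of lens spaces and Seifert fibered spaces are natural first cases.

\item Chen's invariant bounds the genus of smooth twisted orientable surfaces with boundary a knot in $\rp{3}$. A version of Section \ref{sec:cover} for surfaces with boundary should give locally flat bounds for the same knots. We do not know how far apart the smooth and locally flat answers can be when the knot is not contained in a ball.
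\end{itemize}

\begin{thebibliography}{99}

\bibitem{AS} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators. III}, Ann. of Math. \textbf{87} (1968), 546--604.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{BW} G. E. Bredon and J. W. Wood, \emph{Non-orientable surfaces in orientable $3$-manifolds}, Invent. Math. \textbf{7} (1969), 83--110.

\bibitem{CG} A. J. Casson and C. McA. Gordon, \emph{On slice knots in dimension three}, Proc. Sympos. Pure Math. \textbf{32}, Part 2 (1978), 39--53.

\bibitem{Chen} D. Chen, \emph{Bar-Natan homology for null homologous links in $\rp{3}$}, arXiv:2307.11461.

\bibitem{FG} P. Feller and M. Golla, \emph{Non-orientable slice surfaces and inscribed rectangles}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{24} (2023).

\bibitem{FS} R. Fintushel and R. J. Stern, \emph{Rational homology cobordisms of spherical space forms}, Topology \textbf{26} (1987), 385--393.

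\bibitem{FQ} M. H. Freedman and F. Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem{Gilmer} P. M. Gilmer, \emph{Configurations of surfaces in $4$-manifolds}, Trans. Amer. Math. Soc. \textbf{264} (1981), 353--380.

\bibitem{GL} P. M. Gilmer and C. Livingston, \emph{The nonorientable four-genus of knots}, J. Lond. Math. Soc. \textbf{84} (2011), 559--577.

\bibitem{GM} W. M. Goldman and J. J. Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES \textbf{67} (1988), 43--96.

\bibitem{Gordon} C. McA. Gordon, \emph{On the $G$-signature theorem in dimension four}, in: \`A la recherche de la topologie perdue, Progr. Math. \textbf{62}, Birkh\"auser, 1986, 159--180.

\bibitem{Lee} S.-J. Lee, \emph{Smooth and topological nonorientable four-genera of low-crossing knots}, arXiv:2611.04243.

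\bibitem{LRS} A. S. Levine, D. Ruberman and S. Strle, \emph{Nonorientable surfaces in homology cobordisms}, with an appendix by I. M. Gessel, Geom. Topol. \textbf{19} (2015), 439--494.

\bibitem{Massey} W. S. Massey, \emph{Proof of a conjecture of Whitney}, Pacific J. Math. \textbf{31} (1969), 143--156.

\bibitem{NW} Y. Ni and Z. Wu, \emph{Heegaard Floer correction terms and rational genus bounds}, Adv. Math. \textbf{267} (2014), 360--380.

\bibitem{OT} J. Oh and R. P. Thomas, \emph{Counting sheaves on Calabi--Yau $4$-folds, I}, Duke Math. J. \textbf{172} (2023), 1333--1409.

\bibitem{Sullivan} D. Sullivan, \emph{Combinatorial invariants of analytic spaces}, in: Proceedings of Liverpool Singularities Symposium I, Lecture Notes in Math. \textbf{192}, Springer, 1971, 165--168.

\bibitem{Wall} C. T. C. Wall, \emph{Surgery on compact manifolds}, second edition, Amer. Math. Soc., 1999.

\bibitem{West} J. E. West, \emph{Mapping Hilbert cube manifolds to ANR's: a solution of a conjecture of Borsuk}, Ann. of Math. \textbf{106} (1977), 1--18.

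\end{thebibliography}
\end{document}
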